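\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wh}{\widehat}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
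\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{On a twisted de Rham complex with resurgent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich's formula for vanishing cycles was proved by Sabbah and by Sabbah and Saito with arbitrary formal series as coefficients. We show that it already holds with series whose Borel transform satisfies a regular holonomic system, and that the resulting ring of scalars is the smallest possible. With Gevrey series of order $s$, it holds if and only if $s\geq1$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a smooth complex algebraic variety, $f\in\Gamma(X,\cO_X)$, and $\cM$ is a regular holonomic $\cD_X$-module. Regularity always includes regularity at infinity. We write $\cL$ for the analytic de Rham complex of $\cM$, starting in degree zero. When $\cM$ is a flat bundle, $\cL$ is its local system of horizontal sections.

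For $U$ smooth and affine, put $\wh\cA(U)=\cO(U)\ls u$. Let $\cA\subset\wh\cA$ be a presheaf of $\cO[u,u^{-1}]$-subalgebras which is stable under vector fields and under $\partial_u$. The twisted de Rham complex with coefficients in $\cA$ is
\[
\DR_f(\cA\otimes\cM)=\big(\Omega^\bullet_X\otimes_{\cO_X}\cA\otimes_{\cO_X}\cM,\ \nabla-df/u\big),
\]
and $\nabla_{\partial_u}=\partial_u+f/u^2$ acts on it. We denote by $\bH^k(\cA)$ its \v Cech hypercohomology for a finite affine covering of $X$. For $\cA=\wh\cA$, this is the Zariski hypercohomology.

For $c\in\CC$, let $E^k_c=\bH^{k-1}(f^{-1}(c),\phi_{f-c}\cL)$ be the vanishing cohomology, and write its monodromy as $\exp(-2\pi i\Theta)$. For a $\CC[u,u^{-1}]$-submodule $R$ of $\CC\ls u$, set
\[
\Phi^k(R)=\bigoplus_{c\in\CC}R\otimes_\CC E_c^k .
\]
If $R$ is stable under $\partial_u$, we give the summand of index $c$ the connection $d+c\,du/u^2+\Theta\,du/u$. Kontsevich's formula is an isomorphism of $\CC\ls u$-vector spaces with connection
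\begin{equation}\label{eq:formal}
\bH^k(\wh\cA)\simeq\Phi^k(\CC\ls u).
\end{equation}
It was proved by Sabbah \cite[Th.~1.1]{Sab} for flat bundles, and by Sabbah and Saito \cite[Th.~3]{SS} for regular holonomic modules. Schefers \cite{Sch} gave a version at the level of sheaves. Horizontal maps between connections of the above form preserve $c$ and have Laurent polynomial entries, so the submodule of $\bH^k(\wh\cA)$ corresponding to $\Phi^k(R)$ does not depend on any choice.

These results allow all formal series. The formula is false for $\cA=\cO[u,u^{-1}]$ (see the example in \cite[\S1]{Sab}), and we ask which series are really needed. Let $a=\sum_ja_ju^j\in\wh\cA(U)$.
\begin{itemize}
\item We say that $a$ belongs to $\cA^\Nil(U)$ if its Borel transform
\[
\sum_{j\geq0}a_{j+1}\tau^j/j!\ \in\cO(U)\ps\tau
\]
generates a regular holonomic $\cD_{U\times\Af^1}$-module.
\item For $s\geq0$, we say that $a$ belongs to $\cA^{(s)}(U)$ if there is a constant $C$ such that each $a_j$ with $j\geq1$ is a polynomial of degree $\leq Cj$ and of norm $\leq C^j(j!)^s$ in a fixed finite set of generators of $\cO(U)$. The norm is the sum of the absolute values of the coefficients. The choice of generators is irrelevant.
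\end{itemize}
We denote by $R^\Nil$ and $R^{(s)}$ the values of these presheaves on a point. Thus $R^{(s)}$ is the field of Gevrey series of order $s$, and $R^\Nil$ consists of the series whose Borel transform satisfies a Fuchsian equation on $\PP^1$. The latter are resurgent, and Borel summable in all but finitely many directions. We will see that $\cA^\Nil$ is a sheaf of algebras contained in $\cA^{(1)}$.

\begin{theorem}\label{th:main}
Let $(\cA,R)$ be either $(\cA^\Nil,R^\Nil)$ or $(\cA^{(s)},R^{(s)})$ with $s\geq1$. For each $k$, the natural map $\bH^k(\cA)\to\bH^k(\wh\cA)$ is injective, and \eqref{eq:formal} restricts to an isomorphism of $R$-modules with connection
\[
\bH^k(\cA)\simeq\bigoplus_{c\in\CC}\Big(R\otimes_\CC\bH^{k-1}\big(f^{-1}(c),\phi_{f-c}\cL\big),\ d+c\frac{du}{u^2}+\Theta\frac{du}u\Big).
\]
\end{theorem}

\begin{proof}
The statement for $\cA^\Nil$ is the case $q=0$ of Proposition \ref{prop:nil}. Let $s\geq1$. The field $R^{(s)}$ is flat over its subring $R^\Nil$. By Propositions \ref{prop:nil} and \ref{prop:gevrey}, the morphism
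\[
R^{(s)}\otimes_{R^\Nil}\DR_f(\cA^\Nil\otimes\cM)\to\DR_f(\cA^{(s)}\otimes\cM)
\]
is therefore a quasi-isomorphism on each affine open set. Hence it is one on the \v Cech complexes.
\end{proof}

In particular, each element of $E^k_c$ is represented by a cocycle with resurgent coefficients, and a cocycle with coefficients in $\cA^\Nil$ which has a formal primitive has one with coefficients in $\cA^\Nil$. Nothing is assumed on the critical locus of $f$ or on its behaviour at infinity. The ring of scalars cannot be made smaller, even for flat bundles:

\begin{theorem}\label{th:optimal}
Let $R\subset\CC\ls u$ be a $\CC[u,u^{-1}]$-submodule. Assume that, whenever $X$ is an affine threefold and $\cM$ is a regular flat bundle, \eqref{eq:formal} sends the classes of the elements of $\Gamma(X,\Omega^3_X\otimes\cM)$ into $\Phi^3(R)$, for every $f$. Then $R\supset R^\Nil$.
\end{theorem}

The range $s\geq1$ is also exact.

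\begin{example}
Let $X=\Af^1\smallsetminus\{0\}$, $f=x$ and $\cM=\cO_X$. There are no vanishing cycles. The only formal solution of $(\partial_x-1/u)a=1/x$ is $a=\sum_{j\geq0}j!\,(-u/x)^{j+1}$. Hence $\bH^1(\cA^{(s)})\neq0$ for $s<1$.
\end{example}

The resurgence of the scalar series which expand exponential integrals is classical \cite{Pham,Mal}; see also \cite{KS}. For proper $f$, the polynomial complex computes the same space as the formal one after extension of scalars \cite[\S1]{Sab}, and a formula over $R^\Nil$ can be read off from the Laplace transform of the Gauss--Manin system. For germs of holomorphic functions, Gauss--Manin systems are known to be defined over $R^{(1)}$; see \cite{BS} and \cite[\S1.3]{SS}. Neither argument covers a non-proper algebraic $f$. We take \eqref{eq:formal} as known and descend it by means of the following approximation theorem.

\begin{theorem}\label{th:approx}
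Let $Y$ be smooth and affine, let $\wh\cO$ be the completion of $\cO(Y)$ along any ideal, and let $\cN\subset\wh\cO$ be the set of elements which generate a regular holonomic $\cD_Y$-module. Then $\wh\cO/\cN$ is $\cO(Y)$-flat and, for each regular holonomic $\cD_Y$-module $N$, the morphism of global de Rham complexes
$\DR(N\otimes\cN)\to\DR(N\otimes\wh\cO)$
is a quasi-isomorphism.
\end{theorem}

For the ideal of a point, and with convergent series in place of $\cN$, the comparison is a theorem of Kashiwara and Kawai \cite[Th.~6.4.1]{KK}. Theorem \ref{th:approx} may also be viewed as a de Rham counterpart of Gabber's theorem on henselian pairs \cite{Gab}. Its proof, in \S\S\ref{sec:nil}--\ref{sec:approx}, adapts several known ideas: the stability of D-finite series under diagonals \cite{Lip}, Weierstrass division for algebraic series \cite{Laf}, Mayer--Vietoris sequences for formal completions \cite{Har}, and reduction to normal crossings \cite{Del}.

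\section{Nilsson series}\label{sec:nil}

\subsection{Preliminary results on Nilsson elements}
On a smooth affine variety $Y$ we identify quasi-coherent $\cD_Y$-modules with their global sections. Regular holonomic modules are stable under subquotients, extensions, duality, tensor products, and inverse and direct images by arbitrary morphisms \cite[Th.~6.1.5]{HTT}.

An element of a $\cD_Y$-module $P$ is \emph{Nilsson} if it generates a regular holonomic submodule. Such elements form a submodule $P^\Nil$, and $P$ is \emph{ind-regular} if $P=P^\Nil$. We use the same words for flat connections, of any dimension, over a function field: an element is Nilsson if it lies in a subconnection which is the generic fibre of a regular flat bundle. The stability properties above have the following consequences.
\begin{enumerate}
\item[(N1)] Ind-regular modules are stable under subquotients, extensions, tensor products, and the cohomology of inverse and direct images. Morphisms preserve Nilsson elements, and injective morphisms reflect them.
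\item[(N2)] Products of Nilsson series are Nilsson, as are their pull-backs by algebraic maps. If $V$ is a regular flat bundle, then $(V\otimes P)^\Nil=V\otimes P^\Nil$, because $\Hom(N,V\otimes-)=\Hom(V^\vee\otimes N,-)$.
\item[(N3)] Let $P$ be a module on $Y\times\Af^1_v$. A $\cD_Y$-linear map $P\to P'$ which vanishes on $\partial_vP$ preserves Nilsson elements, because $N/\partial_vN$ is regular holonomic on $Y$ when $N$ is so on $Y\times\Af^1$.
\item[(N4)] If $P$ has no $g$-torsion (resp.\ no torsion), the Nilsson property can be tested on $\{g\neq0\}$ (resp.\ over the function field $K$). It is unchanged by direct image under a finite \'etale covering or a finite extension of $K$. In particular, in a differential field extension of $K$, the elements algebraic over $K$ are Nilsson. In a connection over $K(\tau)$, an element killed by $\partial_\tau$ is Nilsson if and only if it is Nilsson over $K$.
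\end{enumerate}

Below, $x$, $w$ and $y$ denote finite sets of variables.

\begin{lemma}\label{lem:proj}
Let $\varphi\in\CC[x,w^{\pm1}]\ps y$ be Nilsson, let $\ell$ be an integral linear form on the lattice of exponents, and let $e\in\ZZ$. The sum of the terms of $\varphi$ whose exponent satisfies $\ell\geq e$ is Nilsson.
\end{lemma}

\begin{proof}
Rescale each variable by a power of a new variable $v$, so that the monomial of exponent $\nu$ is multiplied by $v^{\ell(\nu)}$. Multiply the result by $v^{-e}/(v-1)$ in $\CC[x,w^{\pm1}]\ls{v^{-1}}\ps y$, and take the coefficient of $v^{-1}$. This gives the required sum, and (N2) and (N3) apply.
\end{proof}

\subsection{Restriction to subvarieties}
Let $B$ be an integral $\CC$-algebra of finite type with fraction field $K$, and let $\wh B=\wh B_I$ be its completion along an ideal $I$. Then $\wh B$ is torsion-free over $B$. Derivations of $B$ extend to $\wh B$ by continuity, so $K\otimes_B\wh B$ is a connection over $K$. We set
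\[
\cN(B,I)=\wh B\cap(K\otimes_B\wh B)^\Nil,\qquad Q(B,I)=\wh B/\cN(B,I).
\]
If $B$ is smooth, then $\cN(B,I)=\wh B^\Nil$ by (N4). We keep the letter $I$ for the extension of $I$ to any $B$-algebra.

\begin{proposition}\label{prop:flat}
The $B$-module $Q(B,I)$ is flat. For each prime $\fp\subset B$, the image of $\cN(B,I)$ in $\wh B/\fp\wh B$ is $\cN(B/\fp,I)$, so that $Q(B/\fp,I)=(B/\fp)\otimes_BQ(B,I)$.
\end{proposition}

\begin{proof}
The statement passes from $B$ to its integral quotients. We may thus assume that $B=\CC[x_1,\dots,x_n,y_1,\dots,y_p]$ and $I=(y)$, with $p\geq1$. Write $\cN$ and $Q$ for the corresponding modules. We will prove, for each prime $\fp$ with residue field $\kappa$:
\begin{equation}\label{eq:fibre}
\kappa\Lot_BQ\ \text{is concentrated in degree $0$, and}\quad(\kappa\otimes_BQ)^\Nil=0.
\end{equation}
The first assertion gives flatness, by Noetherian induction. By (N2), the image of $\cN$ lies in $\cN(B/\fp,I)$. The second assertion gives equality, since $(B/\fp)\otimes Q$ is torsion-free.

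\emph{First case: $p=1$.} Write $\tau=y_1$, and argue by induction on $n$. If $\fp=0$, \eqref{eq:fibre} holds by definition. Multiplication by $\tau$ is bijective on $Q$, by (N4) and because $\wh B=B+\tau\wh B$. The elements of $1+\tau B$ are units of $\cN$. Hence $\kappa\Lot Q=0$ if $\fp$ contains $\tau$ or meets $1+\tau B$.

Otherwise, choose an irreducible $g\in\fp$. Then $g(x,0)$ is not constant, and we may assume, after a linear change of $x$, that it is monic of degree $d\geq1$ in $x_n$. Put $x'=(x_1,\dots,x_{n-1})$ and $B'=\CC[x',\tau]$, and mark with a prime the objects attached to $B'$. By reduction modulo $\tau$,
\begin{equation}\label{eq:div}
\wh B=g\wh B\oplus\bigoplus_{i<d}\wh B'x_n^i.
\end{equation}
Let $g_0\in\wh B'[x_n]$ be the monic polynomial of degree $d$ lying in $g\wh B$. Euclidean division gives $g=g_0g_1$ in $\wh B'[x_n]$, with $g_1\equiv1\bmod\tau$. The roots of $g_0$ are roots of $g$, so the coefficients of $g_0$ and $g_1$ are algebraic over $\CC(x',\tau)$. They belong to $\cN'$, and $g_1$ is a unit of $\cN$.

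We claim that \eqref{eq:div} also holds with $\cN,\cN'$ in place of $\wh B,\wh B'$. Let $\varphi\in\cN$, and write $\varphi=g_0\psi+\rho$ with $\rho\in\wh B'[x_n]$ of degree $<d$. In $\CC[x']\ls{x_n^{-1}}\ps\tau$, the element $\varphi/g_0$ is Nilsson. By (N3), its coefficients of $x_n^{-1},\dots,x_n^{-d}$ lie in $\cN'$. They are also those of $\rho/g_0$, and they determine the coefficients of $\rho$ by a unitriangular system with entries in $\cN'$. So $\rho\in\cN'[x_n]$, and $\psi=(\varphi-\rho)/g_0$ is Nilsson. This proves the claim, and gives an exact sequence of $B'$-modules
\[
0\to Q\xrightarrow{\ g\ }Q\to(Q')^d\to0 .
\]

Let $\kappa'$ be the residue field of $\fp\cap B'$. The coefficient of $x_n^d$ in $g$ lies in $1+\tau B'$, so $g\neq0$ in $\kappa'[x_n]$. Thus $\kappa=\kappa'[x_n]/(\gamma)$ for a factor $\gamma$ of $g$. By induction, the cone of $g$ on $\kappa'\Lot_{B'}Q$ is concentrated in degree $0$. This means that $g$ is injective on the cohomology of degree $0$ and bijective in negative degrees. The same then holds for $\gamma$, whose cone is $\kappa\Lot_BQ$. This is the first half of \eqref{eq:fibre}.

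Since $g_1$ is invertible in the complete ring $\wh B'[x_n]/(g_0)=\wh B/g\wh B$, that ring is a direct factor of $\wh B'[x_n]/(g)$. Hence $\kappa\otimes_B\wh B$ is a direct factor of the ring $\kappa\otimes_{B'}\wh B'$. Derivations kill idempotents, so it is also a direct factor as a connection. A Nilsson element of $\kappa\otimes_B\wh B$ therefore lifts to one of $\kappa\otimes_{\kappa'}(\kappa'\otimes_{B'}\wh B')$. By (N2), (N4) and induction, the lift lies in $\kappa\otimes_{B'}\cN'$, and so the element maps to zero in $\kappa\otimes_BQ$. Together with (N1), this is the second half of \eqref{eq:fibre}.

\emph{Second case: $p$ arbitrary.} Embed $B$ in $B^+=\CC[x,w,\tau]$ by $y_i=\tau w_i$, and complete $B^+$ along $\tau$. We have $B^+[1/\tau]=B[\tau^{\pm1}]$, and $\wh B\cap\cN^+=\cN$ by (N4). Keeping the monomials whose degrees in $\tau$ and in $w$ agree is a $B$-linear retraction $\wh B^+\to\wh B$. It preserves Nilsson series by Lemma \ref{lem:proj}. So $Q$ is a direct summand of the $B$-module $Q^+$. By the first case, $Q^+$ is a flat $B[\tau^{\pm1}]$-module. Hence $Q$ is flat, and
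\[
\kappa\otimes_BQ\subset\kappa\otimes_BQ^+\subset\kappa(\tau)\otimes_{B^+}Q^+ .
\]
The composite preserves Nilsson elements by (N2), and the last term has no nonzero ones by the first case.
\end{proof}

\subsection{Closed and open coverings}

\begin{lemma}\label{lem:closed}
For ideals $I,J\subset B$, there is an exact sequence
\[
0\to Q(B,I\cap J)\to Q(B,I)\oplus Q(B,J)\to Q(B,I+J)\to0 .
\]
\end{lemma}

\begin{proof}
The analogous sequence of completions is exact, by the Artin--Rees lemma. It remains to lift an element of $\cN(B,I+J)$. Present $B$ as a quotient of $\CC[x,y,y']$, where $y$ and $y'$ map to generators of $I$ and $J$. By Proposition \ref{prop:flat}, the element comes from a Nilsson series in $\CC[x]\ps{y,y'}$. The terms with $\deg_y\geq\deg_{y'}$ form a series in $\CC[x,y']\ps y$, and the others a series in $\CC[x,y]\ps{y'}$. Both are Nilsson by Lemma \ref{lem:proj}, and their images give the lift.
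\end{proof}

For a nonempty $\sigma\subset\{0,\dots,m\}$, let $U_\sigma\subset\PP^m_B$ be the open set where the homogeneous coordinates $w_i$, $i\in\sigma$, do not vanish.

\begin{lemma}\label{lem:open}
Let $S'\subset\PP^m_B$ be an integral closed subscheme, not contained in a coordinate hyperplane, such that $S'\to\Spec B$ is an isomorphism over $\{g\neq0\}$ for some $g\neq0$. Put $B_\sigma=\cO(S'\cap U_\sigma)$. Then the alternating \v Cech complex with terms $Q(B_\sigma,I)[1/g]$ is a resolution of $Q(B,I)[1/g]$.
\end{lemma}

\begin{proof}
For a coherent sheaf $\cF$ on $\PP^m_B$, consider the morphism of \v Cech complexes with terms
\begin{equation}\label{eq:cech}
\cF(U_\sigma)\otimes_BQ(B,I)\to\cF(U_\sigma)\otimes_{\cO(U_\sigma)}Q(\cO(U_\sigma),I).
\end{equation}
We claim that it is a quasi-isomorphism. The lemma follows by taking $\cF=\cO_{S'}$, using Proposition \ref{prop:flat}, and inverting $g$.

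Both sides of \eqref{eq:cech} are exact in $\cF$ and lie in degrees $0,\dots,m$, so it suffices to treat $\cF=\cO(e)$. Decompose series $\sum_{|\nu|=e}c_\nu w^\nu$ according to the set $\epsilon=\{i\mid\nu_i<0\}$. This preserves Nilsson series: lift them by Proposition \ref{prop:flat} and apply Lemma \ref{lem:proj}. On each side, the part of type $\epsilon$ occurs in the term of index $\sigma$ exactly when $\epsilon\subset\sigma$, and is then independent of $\sigma$. If $\epsilon$ is neither empty nor full, both complexes of type $\epsilon$ are therefore acyclic. In the two other cases only finitely many monomials occur, and \eqref{eq:cech} is an isomorphism on these parts by (N4).
\end{proof}

\section{Approximation}\label{sec:approx}

\subsection{The normal crossing case}

\begin{lemma}\label{lem:ncd}
Let $B$ be smooth and integral, with \'etale coordinates $x_1,\dots,x_d$. Let $g=x_1\cdots x_r$, and let $J$ be generated by a nonempty set of monomials in $x_1,\dots,x_r$. If $V$ is a regular flat bundle on $\Spec B[1/g]$, then $\DR(V\otimes_BQ(B,J))$ is acyclic.
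\end{lemma}

\begin{proof}
We may take the monomials square-free and $J\neq B$. Such an ideal is either generated by variables, or is the intersection of two larger square-free monomial ideals. By Lemma \ref{lem:closed} and descending induction, we may assume that $J=(x_1,\dots,x_p)$ with $1\leq p\leq r$. The complex is the Koszul complex of the commuting operators $x_i\partial_i$ ($i\leq r$) and $\partial_i$ ($i>r$). It is enough to show that $\xi=\sum_{i\leq p}x_i\partial_i$ is bijective on $V\otimes Q(B,J)$.

\emph{Surjectivity.} By \cite{Del}, $V$ is an increasing union of locally free $B$-lattices $V_0$ on which the connection is logarithmic, with commuting residues having constant eigenvalues. On $J^lV_0/J^{l+1}V_0$, the operator $\xi$ acts as $l$ plus the sum of the first $p$ residues. It is thus bijective on $J^lV_0\otimes\wh B$ for $l\gg0$. Since $V_0\otimes\wh B=V_0+J^lV_0\otimes\wh B$, it is onto on $V\otimes Q(B,J)$.

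\emph{Injectivity.} By (N2), we must show that $\psi\in V\otimes\wh B$ is Nilsson as soon as $\xi\psi$ is. We may treat separately the factors of $\wh B$ given by the components of the zero set of $J$. Blow up such a component, and let $L$ be the completion of $K$ along the exceptional divisor. The corresponding factor of $\wh B$ embeds in $L$. Put
\[
K_0=\CC(x_2/x_1,\dots,x_p/x_1,x_{p+1},\dots,x_d).
\]
Then $K$ is finite over $K_0(x_1)$, $x_1$ is a uniformizer of $L$, and $\xi$ is the $K_0$-derivation $x_1\partial/\partial x_1$. Extend the derivations of $K_0$ so that they kill $x_1$; they then commute with $\xi$.

Let $W\subset V_L=L\otimes V$ be a finite-dimensional regular $K$-subconnection containing $\xi\psi$. We have an exact sequence of connections over $K_0$:
\[
\ker(\xi\,|\,V_L)\to\ker(\xi\,|\,V_L/W)\to\coker(\xi\,|\,W).
\]
The last term is a limit of generic fibres of direct images of regular flat bundles, so it is ind-regular. The first term embeds in the graded piece of the Kashiwara--Malgrange filtration of $V_L$ on which $\xi$ is nilpotent. This piece is the generic fibre of the unipotent nearby cycles of $V$ along the exceptional divisor, and these are regular holonomic \cite{Kas}. Hence the middle term is ind-regular. By (N2), the class of $\psi$ in $V_L/W$ is Nilsson over $K$, and so is $\psi$ by (N1).
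\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{th:approx}]
We may assume $Y$ connected. Let $I$ be the ideal. The module $Q=Q(\cO(Y),I)$ is flat by Proposition \ref{prop:flat}. We show that $\DR(N\otimes Q)$ is acyclic, by induction on the dimension of the support of $N$.

We may assume that $N$ is simple, with support $S=\Spec B$. Choose $g\in\cO(Y)$ such that $U=S\cap\{g\neq0\}$ is smooth and nonempty and $N[1/g]$ is the direct image of a regular flat bundle $V$ on $U$. The kernel and cokernel of $N\to N[1/g]$ have smaller support. By the projection formula \cite[Cor.~1.7.5]{HTT} and Proposition \ref{prop:flat}, it remains to prove that the complex $\DR(V\otimes_BQ(B,I))$ on $U$ is acyclic.

If $IB=0$, then $Q(B,I)=0$. Otherwise we may take $g\in I$. Choose a projective resolution $S'\to S$ which is an isomorphism over $U$, such that $S'\smallsetminus U$ is a simple normal crossing divisor and $I\cO_{S'}$ is invertible. Cover $S'$ by finitely many open sets with \'etale coordinates in which the zero sets of $g$ and $I$ are unions of coordinate hypersurfaces. By Serre vanishing, the sections of a high power of an ample bundle are generated by sections which vanish on the complement of one of these open sets. Such generators embed $S'$ in $\PP^m_B$ in such a way that Lemma \ref{lem:ncd} applies to each $B_\sigma$. We conclude by Lemma \ref{lem:open}.
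\end{proof}

\section{The twisted de Rham complex with Nilsson coefficients}

\subsection{Nilsson parts of complexes}
A bounded complex $P$ of $\cD_Y$-modules is called \emph{negligible} if $\DR(N\Lot P)$ is acyclic for every regular holonomic $N$. By duality \cite[Prop.~2.6.14]{HTT}, this amounts to $\mathbf R\Hom_{\cD_Y}(N,P)=0$ for every such $N$. Negligible complexes are stable under derived tensor product with regular holonomic modules and, by the projection formula, under direct images.

A module $P$ is \emph{admissible} if $P/P^\Nil$ is negligible. Note that an ind-regular submodule of $P$ with negligible quotient must be $P^\Nil$. Theorem \ref{th:approx} says that $\wh\cO$ is admissible.

\begin{lemma}\label{lem:adm}\mbox{}
\begin{enumerate}
\item An extension of admissible modules is admissible, and the Nilsson parts form a short exact sequence.
\item Let $0\to C'\to C\to C''\to0$ be an exact sequence of bounded complexes. Assume that each $H^k(C')$ is ind-regular, each $H^k(C)$ is admissible, and $C''$ is negligible. Then $H^k(C')\simeq H^k(C)^\Nil$ for all $k$.
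\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0\to P'\to P\to P''\to0$ be the extension. A regular holonomic $N\subset P''$ lifts to $P/P'^{\Nil}$, because $\Ext^1(N,P'/P'^{\Nil})=0$. By (N1), $P^\Nil\to P''^{\Nil}$ is onto, and both assertions follow.

(2) Assume inductively that, for $j<k$, the map $H^j(C)\to H^j(C'')$ is onto with kernel $H^j(C)^\Nil$. Then $H^k(C')$ injects into $H^k(C)$, and the truncation of $C''$ in degrees $\geq k$ is negligible. So $H^k(C'')^\Nil=0$, and $H^k(C')=H^k(C)^\Nil$. The image $T$ of $H^k(C'')\to H^{k+1}(C')$ is ind-regular, and the kernel of this map is negligible. Each regular holonomic submodule of $T$ therefore lifts to $H^k(C'')$. Thus $T=0$, and the induction continues.
\end{proof}

\subsection{Laurent series}
In view of \S\ref{sec:gevrey}, we allow formal parameters $z=(z_1,\dots,z_q)$, with $q\geq0$. We regard $\wh\cA_z(U)=\cO(U)\ps z\ls u$ as a $\cD$-module on $U\times\Af^q\times\Af^1_\tau$ by setting
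\[
\partial_\tau=u^{-1},\qquad\tau=u^2\partial_u .
\]
The same formulas define a module $u^\alpha\wh\cA_z(U)$ for $\alpha\in\CC$. Put $\cA_z(U)=\wh\cA_z(U)^\Nil$, and let $R_z\subset\wh R_z$ be the values on a point. The Borel transform gives an exact sequence of $\cD$-modules
\begin{equation}\label{eq:borel}
0\to\cO(U)\ps z[u^{-1}]\to\wh\cA_z(U)\to\cO(U)\ps{z,\tau}\to0,
\end{equation}
whose first term is the direct image of $\cO(U)\ps z$ by the inclusion of $\{\tau=0\}$. For $q=0$ this term is regular holonomic, so that $\cA_z=\cA^\Nil$.

\begin{lemma}\label{lem:laurent}\mbox{}
\begin{enumerate}
\item The module $\wh\cA_z(U)$ is admissible, and $\cA_z(U)$ and $\wh\cA_z(U)/\cA_z(U)$ are $\cO(U)$-flat.
\item $\cA_z(U)$ is an $\cO(U)[u,u^{-1}]$-algebra, stable under $\partial_u$.
\item Let $\Theta$ be an endomorphism of a finite-dimensional space $E$, and let $c\in\CC$. Regard $\wh R_z\otimes E$ as a module on $\Af^q\times\Af^1_t$, with $\partial_t=u^{-1}$ and $t=u^2\partial_u+c+u\Theta$. This module is admissible, with Nilsson part $R_z\otimes E$.
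\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from \eqref{eq:borel}, Theorem \ref{th:approx} and Lemma \ref{lem:adm}(1).

Consider the multiplication map
\[
u^\alpha\wh\cA_z(U)\otimes_{\cO(U)[z]}u^\beta\wh\cA_z(U)\to u^{\alpha+\beta}\wh\cA_z(U).
\]
Its source has two variables $\tau_1,\tau_2$. In the coordinates $\tau=\tau_1+\tau_2$ and $v=\tau_2$,  the map is $\cD$-linear on $U\times\Af^q\times\Af^1_\tau$, and it vanishes on the image of $\partial_v=\partial_{\tau_2}-\partial_{\tau_1}$. By (N3), a product of Nilsson elements is Nilsson. Moreover $u^\alpha$ is Nilsson, being killed by $\partial_\tau\tau-\alpha$. Since $\partial_u=\partial_\tau^2\tau$, we obtain (2). Multiplying by $u^{\pm\alpha}$, we also obtain $(u^\alpha\wh R_z)^\Nil=u^\alpha R_z$.

For (3), translate $t$ to make $c=0$, and triangularize $\Theta$. It remains to see that $u^\alpha\wh R_z$ is admissible. For $\alpha\in\ZZ$, this is (1). For $\alpha\notin\ZZ$, the rule $u^{\alpha+j}\mapsto\tau^{\alpha+j-1}/\Gamma(\alpha+j)$ identifies it with the tensor product of the admissible module $\CC\ps{z,\tau}$ and the $\cO$-flat regular holonomic module $\tau^\alpha\CC[z,\tau^{\pm1}]$.
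\end{proof}

\subsection{Descent of the formal formula}
For $q=0$, the following condition is empty.
\begin{equation}\label{eq:par}
\wh R_z\otimes_{\CC\ls u}\bH^k(\wh\cA)\to\bH^k(\wh\cA_z)\quad\text{is bijective for all $k$.}
\end{equation}

\begin{proposition}\label{prop:nil}
Assume \eqref{eq:par}. Then $\bH^k(\cA_z)\to\bH^k(\wh\cA_z)$ is injective, and \eqref{eq:formal} identifies its image with $\bigoplus_cR_z\otimes E_c^k$.
\end{proposition}

\begin{proof}
Let $U\subset X$ be affine, and use the coordinate $t=\tau+f$ on $U\times\Af^1$. With $t$ fixed, a vector field $\eta$ on $U$ acts on $\wh\cA_z(U)$ by $\eta-\eta(f)/u$, while $t$ acts by $u^2\nabla_{\partial_u}$. Up to a shift, $\DR_f$ therefore computes the direct image by the projection $U\times\Af^q\times\Af^1\to\Af^q\times\Af^1_t$.

Let $C'$, $C$ and $C''$ be the \v Cech complexes of $\DR_f(P\otimes\cM)$ for $P=\cA_z$, $\wh\cA_z$ and $\wh\cA_z/\cA_z$. By Lemma \ref{lem:laurent}(1), they form a short exact sequence, and $C''$ is negligible. The cohomology of $C'$ is ind-regular by (N1). By \eqref{eq:formal} and \eqref{eq:par}, we have $H^k(C)=\bigoplus_c\wh R_z\otimes E^k_c$, with the action described in Lemma \ref{lem:laurent}(3). That lemma and Lemma \ref{lem:adm}(2) give the result.
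\end{proof}

\begin{remark}
Apply Lemma \ref{lem:adm}(2) to the \v Cech complexes of $\cA^\Nil$ and $\wh\cA$ for a finite affine covering of an affine variety. It shows that $\cA^\Nil$ is a Zariski sheaf with no higher cohomology on affine open sets. By flatness, the same holds for $\cA^\Nil\otimes\cM$. So $\bH^k(\cA^\Nil)$ is also Zariski hypercohomology.
\end{remark}

\section{Gevrey coefficients}\label{sec:gevrey}
In this section $X$ is affine and connected, of dimension $n$. Fix a Noether normalization $\CC[x]=\CC[x_1,\dots,x_n]\subset B=\cO(X)$. The modules $B$ and $\Gamma(X,\Omega^n_X)$ are projective over $\CC[x]$, hence free. For $P=\wh\cA_z$, $\cA_z$ or $\cA^{(s)}$, we have
\begin{equation}\label{eq:noether}
P(X)=B\otimes_{\CC[x]}P(\Af^n).
\end{equation}
For $\cA_z$, this follows from (N2) and (N4), applied over the open set where $X\to\Af^n$ is \'etale. For $\cA^{(s)}$, it holds because the generators of $B$ act on a basis by polynomial matrices.

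\subsection{Estimates}

\begin{lemme*}\end{lemme*}
\begin{lemma}\label{lem:estimate}
Let $\varphi=\sum_\mu\varphi_\mu(x)y^\mu\in\CC[x]\ps y$ be Nilsson. There is a constant $C$ such that $\deg\varphi_\mu\leq C(|\mu|+1)$ and $\|\varphi_\mu\|\leq C^{|\mu|+1}$. In particular, $\cA^\Nil\subset\cA^{(1)}$.
\end{lemma}

\begin{proof}
The series $\varphi(x,\tau w)=\sum_j\psi_j(x,w)\tau^j$ is Nilsson, so it satisfies a nonzero differential equation in $\tau$ with polynomial coefficients. This gives a finite recurrence $\sum_{i\geq0}p_i(j,x,w)\psi_{j-i}=0$, with $p_0(j,\cdot,\cdot)\neq0$ for $j\gg0$. The bound on degrees follows. By \cite[Th.~6.4.1]{KK}, a formal power series solution of a regular holonomic system converges. The coefficient of $x^\nu y^\mu$ is thus bounded by $C^{|\nu|+|\mu|+1}$, and the bound on degrees gives the bound on norms. The last assertion follows from \eqref{eq:noether}.
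\end{proof}

\begin{lemma}\label{lem:gflat}
$\cA^{(s)}(X)$ is flat over $B$.
\end{lemma}

\begin{proof}
By \eqref{eq:noether}, we may take $X=\Af^n$. Consider a relation $\sum_ig_ia_i=0$, with $g_i\in\CC[x]$ nonzero and $a_i\in\cA^{(s)}(\Af^n)$. We may assume that $a_i=\sum_{j\geq1}a_{ij}u^j$. Choose an integer $C\geq1$ with $\deg(g_ia_{ij})\leq Cj$. Using a variable $x_0$, homogenize $g_i$ to $G_i$, and $a_{ij}$ to $A_{ij}$ of degree $Cj-\deg g_i$. The series $A_i=\sum_jA_{ij}/(j!)^s$ converge, and $\sum_iG_iA_i=0$. As $\CC\{x_0,x\}$ is flat over $\CC[x_0,x]$, the vector $(A_i)$ is a finite combination, with convergent coefficients, of homogeneous polynomial relations among the $G_i$. Take the component of total degree $Cj$, multiply by $(j!)^su^j$, set $x_0=1$, and sum over $j$. This expresses $(a_i)$ as an $\cA^{(s)}$-combination of relations among the $g_i$.
\end{proof}

\subsection{A homotopy with Nilsson kernel}
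Choose a left resolution of $\cM$ by free $\cD_X$-modules of finite rank. For a left $\cD_X$-module $P'$, the complex $\DR(P'\otimes\cD_X)$ is naturally quasi-isomorphic to $(\Omega^n_X\otimes P')[-n]$. By flatness and \eqref{eq:noether}, $\DR_f(P\otimes\cM)$ is thus quasi-isomorphic, functorially in $P$, to a complex
\[
(K^\bullet(P),D),\qquad K^k(P)=P(\Af^n)^{m_k},\qquad m_k=0\ \text{ for }k>n.
\]
A differential operator over $B$ is one over $\CC[x]$, so $D$ is given by matrices with entries in $\CC[x]\langle\partial_x\rangle[u^{-1}]$. By Proposition \ref{prop:nil} for $q=0$, there are cocycles $e^k_1,\dots,e^k_{b_k}\in K^k(\cA^\Nil)$ representing a basis of $\bigoplus_cE_c^k$.

Let us check \eqref{eq:par} for every $q$. The $K^k(\wh\cA)$ are Banach spaces over $\CC\ls u$. The map $(\eta,\lambda)\mapsto D\eta+\sum_i\lambda_ie_i^k$ from $K^{k-1}(\wh\cA)\oplus\CC\ls u^{b_k}$ to the space of cocycles is continuous and onto, hence open. The coefficients of the $z^\nu$ in a cocycle of $K^k(\wh\cA_z)$ form a bounded family, so they have a bounded family of preimages. This gives surjectivity in \eqref{eq:par}. Injectivity is seen on each coefficient.

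Now take $q=n$, and put $G=\sum_\nu x^\nu z^\nu=\prod_i(1-x_iz_i)^{-1}$. A continuous $\CC\ls u$-linear operator $h$ from $\wh\cA(\Af^n)$ to $\wh\cA(\Af^n)$ or to $\CC\ls u$ is the same thing as its \emph{kernel}
\[
h(G)=\sum_\nu h(x^\nu)z^\nu,
\]
which is an arbitrary element of $\wh\cA_z(\Af^n)$ or of $\wh R_z$. We call $h$ a \emph{Nilsson operator} if its kernel is Nilsson, and likewise for matrices of operators. The identity is a Nilsson operator. If $h$ is one, so are $hx_i$ and $h\partial_{x_i}$, by (N2), (N4) and the identities
\[
x_iG=(G-G|_{z_i=0})/z_i,\qquad\partial_{x_i}G=z_i\partial_{z_i}(z_iG).
\]
Hence so is $hD$.

\begin{lemma}\label{lem:homotopy}
There are Nilsson operators $h^k:K^k(\wh\cA)\to K^{k-1}(\wh\cA)$ and $\lambda_i^k:K^k(\wh\cA)\to\CC\ls u$ such that
\begin{equation}\label{eq:homotopy}
\mathrm{id}=Dh^k+h^{k+1}D+\sum_ie_i^k\lambda_i^k .
\end{equation}
\end{lemma}

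\begin{proof}
We use descending induction on $k$, starting from $h^k=0$ for $k>n$. Let $\omega\in K^k(\wh\cA)$, and apply \eqref{eq:homotopy} in degree $k+1$ to $D\omega$. The classes of the $e_i^{k+1}$ are independent, so $\lambda_i^{k+1}(D\omega)=0$ and $D\omega=Dh^{k+1}D\omega$. Thus the Nilsson operator $\mathrm{id}-h^{k+1}D$ takes its values in cocycles, and each column of its kernel is a cocycle of $K^k(\cA_z)$. By Proposition \ref{prop:nil}, this column can be written as $D\eta+\sum_i\lambda_ie_i^k$, with $\eta\in K^{k-1}(\cA_z)$ and $\lambda_i\in R_z$. We take $\eta$ and $\lambda_i$ as the corresponding columns of the kernels of $h^k$ and $\lambda_i^k$.
\end{proof}

\begin{proposition}\label{prop:gevrey}
For $s\geq1$, the classes of the $e_i^k$ form an $R^{(s)}$-basis of $\bH^k(\cA^{(s)})$.
\end{proposition}

\begin{proof}
They are independent, since they are so in $\bH^k(\wh\cA)$. By \eqref{eq:homotopy}, they generate provided that Nilsson operators preserve series of order $s$.

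Let $h$ be a Nilsson operator. After multiplying it by a power of $u$, Lemma \ref{lem:estimate} gives
\[
h(x^\nu)=\sum_{j\geq0}j!\,h_{\nu,j}u^{j+1},\qquad\deg h_{\nu,j}\leq C(|\nu|+j+1),\quad\|h_{\nu,j}\|\leq C^{|\nu|+j+1}.
\]
Let $a=\sum_{i\geq1}a_iu^i$, with $\deg a_i\leq Ci$ and $\|a_i\|\leq C^i(i!)^s$. The coefficient of $u^{l+1}$ in $h(a)$ has degree at most $C'l$, and norm at most $C'^{\,l}\max_{i+j=l}(i!)^sj!$, for some constant $C'$. Since $s\geq1$, this maximum is at most $(l!)^s$.
\end{proof}

\section{Minimality of the ring of scalars}

\begin{proof}[Proof of Theorem \ref{th:optimal}]
Up to a power of $u$, each element of $R^\Nil$ has the form $a=\sum_{l\geq0}l!\,\varphi_lu^{l+1}$, where $\varphi=\sum_l\varphi_ly^l\in\CC\ps y$ is Nilsson. Choose a nonzero polynomial $p$, vanishing at $0$, such that $V=(\cD_{\Af^1}\varphi)[1/p]\subset\CC\ls y$ is a flat bundle on $\{p\neq0\}$. It is regular. Put
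\[
X=\{(x_1,x_2,y)\mid p(y)(y-x_1x_2)\neq0\},\qquad f=x_1x_2,
\]
and let $\cM$ be the pull-back of $V$.

Expansion in $x_1,x_2$ is a map $\Gamma(X,\cM)\to\CC\ls y\ps{x_1,x_2}$ which commutes with differential operators. For $m\in\Gamma(X,\cM)$, let $m_l$ be the coefficient of $(x_1x_2)^ly^{-1}$ in this expansion, and set
\[
\lambda(m\,dx_1\wedge dx_2\wedge dy)=\sum_{l\geq0}l!\,m_lu^{l+1}.
\]
This extends to a continuous $\CC\ls u$-linear form on $\Gamma(X,\Omega_X^3\otimes\cM)\ls u$. Checking on monomials shows that $\lambda$ vanishes on the images of $\partial_{x_1}-x_2/u$, $\partial_{x_2}-x_1/u$ and $\partial_y$, and that $\lambda\circ(u^2\partial_u+f)=u^2\partial_u\circ\lambda$. So $\lambda$ induces a horizontal linear form on $\bH^3(\wh\cA)$. Such a form maps each $E^3_c$ into $\CC[u,u^{-1}]$, and hence $\Phi^3(R)$ into $R$. The hypothesis now gives
\[
a=\lambda\Big(\frac{\varphi(y)}{y-x_1x_2}\,dx_1\wedge dx_2\wedge dy\Big)\in R.\qedhere
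\]
\end{proof}

\end{document}
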